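\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\md}{\operatorname{-mod}}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\then}{\mathbin{\triangleright}}

\title{Stability, chambers, and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

For a finite-type preprojective algebra, Thomas \cite{Th} showed that the
regions where bricks are semistable are Reading's shards. The chambers of the
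stability picture are therefore the Weyl chambers, and one can pass from any of
them to any other by crossing finitely many walls. One would like a
combinatorial description of the same kind for other algebras.

In this note I show that, in general, no description can tell us effectively
which chambers are joined. There is a single finite-dimensional algebra for
which no algorithm decides whether two given chambers are joined by a finite
sequence of wall crossings. In other words, \emph{mutation equivalence of
support $\tau$-tilting modules is undecidable}.

\section{Chambers and mutation}

Let $A$ be a finite-dimensional algebra over a field $\Bbbk$, with $n$ simple
modules. Modules are finite-dimensional left modules, and
$D=\Hom_\Bbbk(-,\Bbbk)$. By a \emph{complex} we mean a complex
$T=(T^{-1}\to T^0)$ of projective modules, up to homotopy. For a module $M$, the
spaces $\Hom(T,M)$ and $\Hom(T,M[1])$ are the kernel and cokernel of
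$\Hom(T^0,M)\to\Hom(T^{-1},M)$. The difference of their dimensions is a linear
functional on $K_0(A)$, the \emph{$g$-vector} of $T$.

We call $T$ \emph{rigid} if $\Hom(T,T[1])=0$. The non-isomorphic indecomposable
summands of a rigid complex have linearly independent $g$-vectors. A rigid
complex which is a sum of $n$ non-isomorphic indecomposables is called
\emph{silting}. Silting complexes correspond to support $\tau$-tilting modules
\cite{AIR}, and the open cones spanned by the $g$-vectors of their summands are
the chambers of the stability picture \cite{BST,As}. Two of them are related by
\emph{mutation} if they share exactly $n-1$ summands, so that their chambers
share a facet. They are \emph{mutation equivalent} if a finite sequence of
mutations joins them.

\begin{theorem}\label{undecidable}
There are a finite-dimensional $\mathbb Q$-algebra $A$, a silting complex $T$,
and a computable sequence of silting complexes $T_0,T_1,\dots$ such that the set
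$$\{\alpha\in\mathbb N\mid T_\alpha\text{ is mutation equivalent to }T\}$$
is not computable.
\end{theorem}

We will produce mutations by means of torsion classes. A silting complex $T$
determines the torsion pair
$$\T=\{M\mid\Hom(T,M[1])=0\},\qquad \T^\perp=\{M\mid \Hom(T,M)=0\}.$$
This is a bijection from silting complexes to the torsion classes of the form
$\Fac M$ \cite[Theorems 2.7 and 3.2]{AIR}. A rigid complex $U$ lies in $\add T$
if and only if $H^0(U)\in\T$ and $\Hom(U,\T[1])=0$. A torsion class which covers
$\T$, or is covered by it, comes from a mutation of $T$
\cite[Theorem 3.1]{DIJ}.

The \emph{heart} of a pair of torsion classes $\U\subseteq\T$ is
$\T\cap\U^\perp$. We say that $\U$ and $\T$ are \emph{adjacent}, with
\emph{label} $X$, if the heart is $\add X$ with $X$ indecomposable. A torsion
class between $\U$ and $\T$ is determined by its intersection with the heart, so
in this case $\T$ covers $\U$. We write $\sim$ for the equivalence relation
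generated by adjacency. Thus, if $\T\sim\T'$ and $\T$ comes from a silting
complex, then so does $\T'$, and the two complexes are mutation equivalent.

\section{The square quiver}

From now on, $\Bbbk$ is any field with at least three elements. Let $K$ be the
path algebra, without relations, of the quiver with arrows $s\to u\to t$ and
$s\to v\to t$. We recall its representations; see \cite{DR}. Over a hereditary
algebra we identify a module with its projective resolution, so that the
indecomposable rigid complexes are the exceptional modules and the shifted
indecomposable projectives.

Let $V_k$ be the space of forms of degree $k$ in $x$ and $y$, with $V_{-1}=0$.
For each $k\ge0$ there are four indecomposable preprojective modules of
\emph{level} $k$. They have $V_{k-1}$ at $s$ and $V_k$ at $t$. On the path
through $u$, one arrow is the identity and the other is multiplication by $x$,
and likewise for $v$ and $y$. We write $L_k$ for the one with $V_{k-1}$ at both
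$u$ and $v$, and $Z_k$ for the one with $V_k$ at both.

The exceptional regular modules are the simples $S_u,S_v$ and the thin modules
$W_u,W_v$ which vanish only at $u$ and only at $v$, respectively. Put
$W=W_u\oplus W_v$. Call a module \emph{homogeneous} if all four of its maps are
bijective. Such a module is regular, and has no non-zero maps to or from $W$.
Let $E$ be the thin module all of whose maps are the identity. For an
indecomposable rigid complex $U$, we have the following.
\begin{itemize}
\item $\dim\Hom(U,E)$ is $1$ if $U$ is preprojective, and $0$ otherwise.
\item If $U$ is not one of the $Z_k$, then $\Hom(U,W)\ne0$ or
$\Hom(U,(E\oplus W)[1])\neq0$. The first holds for $W_u$, $W_v$ and the other
preprojectives, and the second for $S_u$, $S_v$, the preinjectives and the
shifted projectives. For $U=Z_k$, both spaces vanish.
\end{itemize}

List the indecomposable preprojectives in order of weakly increasing dimension.
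Non-zero maps between them are injective, so omitting a finite initial segment
of this list from $K\md$ leaves a torsion class, which we call a \emph{tail}.
Consecutive tails are adjacent. Let $\cR_k$ be the tail starting at $L_k$, and
$\cS_k$ the tail starting at $Z_k$. Thus $\cR_{k+1}\subset\cS_k\subset\cR_k$.

\begin{lemma}\label{square}
\textup{(a)} $\Ext^1(Z_k,L_l)=0$ if and only if $l>k$.

\textup{(b)} Let $k\geq1$. Then $\Ext^1(Z_k,\cS_k)=0$, and the modules
$M\in\cS_k$ with $\Hom(Z_k,M)=0$ are those in $\add(L_{k+1}\oplus W)$.
\end{lemma}

\begin{proof}
The Euler form is
$$\langle Z_k,M\rangle=k\dim M_s+\dim M_u+\dim M_v-(k+1)\dim M_t.$$
If $M$ is indecomposable, at most one of $\Hom(Z_k,M)$ and $\Ext^1(Z_k,M)$ is
non-zero, since $Z_k$ is preprojective. On a preprojective of level $l$ with
$V_l$ at exactly $\epsilon$ of the vertices $u,v$, the form takes the value
$l+\epsilon-k-1$. It vanishes on $W_u$ and $W_v$, and it is positive on the
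other indecomposable regular modules. For $k\geq1$ it is positive on the
preinjectives.
\end{proof}

In particular, omitting $L_{k+1}$ from $\cS_k$ leaves a torsion class, namely
$\cS_k\cap{}^\perp L_{k+1}$. We denote it by $\cS_k^-$.

The next lemma lets us do arithmetic on levels.

\begin{lemma}\label{bimodule}
Let $a\geq1$ and $b\geq0$, and let $f(k)=ak+b$ or
$f(k)=\lfloor(k+b)/a\rfloor$. There is a $K$-bimodule $N_f$ such that:
\begin{enumerate}
\item[(a)] if $X$ is indecomposable preprojective of level $k$, then
$N_f\otimes X$ is a sum of modules $L_j$, and the least $j$ which occurs is
$f(k)$;
\item[(b)] $N_f\otimes W$ is homogeneous;
\item[(c)] $N_f\otimes\cR_k\subseteq\cR_{f(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$, let $p_u,p_v:M_s\to M_t$ be the maps given by the two paths.
Let $\Phi M$ be the sheaf on $\mathbb P^1$ which is the cokernel of
$$yp_u-xp_v:M_s\otimes\cO(-1)\to M_t\otimes\cO.$$
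The functor $\Phi$ is right exact. It sends a preprojective of level $k$ to
$\cO(k)$, and $W$ to a torsion sheaf supported on $\{0,\infty\}$. For a coherent
sheaf $\mathcal F$, let $\Psi\mathcal F$ be the module with
$H^0(\mathcal F(-1))$ at $s,u,v$ and $H^0(\mathcal F)$ at $t$, the maps being
the identities followed by $x$ and $y$. Then $\Psi\cO(j)=L_j$ for $j\geq 0$,
and $\Psi$ sends torsion sheaves supported away from $\{0,\infty\}$ to
homogeneous modules.

Let $\pi:\mathbb P^1\to\mathbb P^1$ be $[x:y]\mapsto[x^a:y^a]$ followed by an
automorphism taking $\{0,\infty\}$ to a set disjoint from it. In the two cases,
respectively, put
$$G=\pi^*(-)\otimes\cO(b),\qquad G=\pi_*(-\otimes\cO(a+b-1)).$$
The functor $G$ is exact. Since
$\pi_*\cO(d)=\bigoplus_{j=0}^{a-1}\cO(\lfloor(d-j)/a\rfloor)$, in both cases
$G\cO(k)$ is a sum of line bundles of least degree $f(k)$. Define
$N_f=\Psi G\Phi(K)$, with right action given by functoriality.

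Let $0\to P'\to P\to X\to0$ be a projective resolution, where $X$ is
preprojective or $X=W$. The map of vector bundles $\Phi P'\to\Phi P$ is
injective, by comparing ranks. The bundle $G\Phi P'$ is globally generated, so
neither it nor its twist by $\cO(-1)$ has first cohomology. Hence
$N_f\otimes X\cong\Psi G\Phi X$, which proves (a) and (b). Every module in
$\cR_k$ is a quotient of a preprojective module in $\cR_k$, so (c) follows from
(a).
\end{proof}

\section{Diagrams and counter machines}

A \emph{diagram} consists of nodes $1,\dots,m$, with $m\geq2$, and of arrows
between distinct nodes, at most one for each unordered pair. Each arrow is
labelled by integers $(a,c)$ with $0\le c<a$. The \emph{graph} $\Gamma$ of the
diagram has a vertex $(i,k)$ for each node $i$ and each level $k\geq0$. For each
arrow $i\to j$ with label $(a,c)$, and each $k$, it has an edge joining $(i,k)$
to $(j,ak+c)$.

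\begin{lemma}\label{minsky}
There is a diagram with nodes $q_0$ and $q_1$ such that the set of $\alpha$ for
which $(q_0,5\cdot2^\alpha)$ and $(q_1,5)$ lie in the same component of $\Gamma$
is not computable. When they do, they are joined by a path of vertices of
positive level.
\end{lemma}

\begin{proof}
A two-counter machine is a finite list of instructions, one of which is to halt.
Each of the others either increments a counter and jumps, or tests a counter,
decrementing it if it is positive, and jumps according to the outcome. By
\cite[Chapter 14]{Mi}, there is a machine for which the set of $\alpha$ such
that it halts on the input $(\alpha,0)$ is not computable. We may assume that it
empties both counters before halting, and that no instruction jumps to itself.
Let $q_0$ be its first instruction and $q_1$ the halting one.

Record the counters $(\alpha,\beta)$ as the level $5\cdot2^\alpha3^\beta$. Take
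a node for each instruction $q$. For each rule in the following table, take a
further node, with arrows to $q$ and to the next instruction. Here $p$ is $2$ or
$3$, according to the counter on which $q$ acts.
$$\begin{array}{l|c|c}
\text{rule}&\text{label towards }q&\text{label towards the next instruction}\\
\hline
\text{increment}&(1,0)&(p,0)\\
\text{decrement}&(p,0)&(1,0)\\
\text{zero (one rule for each }0<c<p)&(p,c)&(p,c)
\end{array}$$
Orient the edges of $\Gamma$ in the direction of the computation. Each vertex
has at most one outgoing edge, and $(q_1,5)$ has none. The component of
$(q_1,5)$ therefore consists of the vertices whose forward path reaches it.
Forward paths from $(q_0,5\cdot 2^\alpha)$ never reach level zero.
\end{proof}

\section{The algebra of a diagram}

Fix a diagram. For nodes $i,j$ we define a function $f_{ji}$ as in Lemma
\ref{bimodule}. Put $f_{ii}(k)=k+1$. If there is an arrow $i\to j$ with label
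$(a,c)$, put
$$f_{ji}(k)=ak+c+1,\qquad f_{ij}(l)=\lfloor(l+a-c)/a\rfloor.$$
If $i<j$ are not joined by an arrow, put $f_{ji}(k)=k+1$ and $f_{ij}(l)=l$.
Checking the three cases, we find that
\begin{equation}\label{slack}
f_{ij}(f_{ji}(k))>k\quad\text{for all } i,j,k,
\end{equation}
and that
\begin{equation}\label{edge}
f_{ji}(k)>l\text{ and }f_{ij}(l)>k\iff (i,k)\text{ and }(j,l)
\text{ are equal or joined by an edge.}
\end{equation}

Let $K_1,\dots,K_m$ be copies of $K$. We write $E_i$ and $W_i$ for the copies of
$E$ and $W$ over $K_i$, and put $W_*=\bigoplus_i W_i$. For a vertex $z=(i,k)$ of
$\Gamma$, we write $Z_z$ for the copy of $Z_k$ over $K_i$.

Let $K_0$ be the path algebra of the quiver formed by an arrow $s\to t$ and a
path of length $m$ from $s$ to $t$. Its exceptional regular modules lie in one
tube of rank $m$. Let $Y_1,\dots,Y_m$ be the quasi-simples of that tube: the
simples at the $m-1$ interior vertices, and the indecomposable supported on the
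arrow $s\to t$. Put $Y_*=\bigoplus_i Y_i$, and let $E_0$ be the thin module all
of whose maps are the identity. Let $U$ be an indecomposable rigid complex over
$K_0$. Then $\dim\Hom(U,E_0)$ is $1$ if $U$ is preprojective, and $0$ otherwise.
Also $\dim\Hom(U,E_0[1])$ is $1$ if $U$ is preinjective or a shifted projective,
and $0$ otherwise. Finally, $\Hom(U,Y_*[1])\ne0$ unless $U$ is preprojective.

Let $H=K_0\times K_1\times\dots\times K_m$. It has $n=5m+1$ simple modules. We
call its factors \emph{blocks}. Let $N$ be the direct sum of the following
$H$-bimodules:
\begin{itemize}
\item $N_{f_{ji}}$, viewed as a $K_j$-$K_i$-bimodule, for $1\le i,j\le m$;
\item $Y\otimes_\Bbbk DX$, for $(X,Y)$ each of the pairs
\begin{equation}\label{pairs}
(E_i,E_i\oplus W_i),\qquad(E_0,E_0),\qquad(E_i,Y_i),\qquad(W_*,Y_*),
\end{equation}
where $1\le i\le m$.
\end{itemize}
Note that $(Y\otimes_\Bbbk DX)\otimes_HM=Y\otimes_\Bbbk D\Hom(M,X)$. Unadorned
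tensor products are over $H$. Put $r=8n^2$. The \emph{algebra of the diagram} is
the trivial extension
$$A=H\ltimes N^r,$$
in which the product of any two elements of $N^r$ is zero.

\begin{theorem}\label{main}
Let $A$ be the algebra of a diagram with graph $\Gamma$. To each vertex $z$ of
positive level one can associate a silting complex $T_z$ over $A$, so that:
\begin{enumerate}
\item[(a)] if $z$ and $z'$ are joined by an edge, then $T_z$ and $T_{z'}$ are
mutation equivalent;
\item[(b)] if $T_z$ and $T_{z'}$ are mutation equivalent, then $z$ and $z'$ lie
in the same component of $\Gamma$.
\end{enumerate}
For $\Bbbk=\mathbb Q$, the complex $T_z$ is computable from $z$.
\end{theorem}

Theorem \ref{undecidable} follows by applying this to the diagram of Lemma
\ref{minsky}.

The idea is as follows. A point of a chamber for $A$ is a positive combination
of $g$-vectors of indecomposable rigid complexes over $H$, and its largest terms
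record the state of the machine. Because $r$ is large, the bimodules
$N_{f_{ji}}$ allow $Z_z$ and $Z_{z'}$ to be large together only when $z$ and
$z'$ are equal or joined by an edge. The smaller terms can move freely, and this
is how the next state is prepared. The block $K_0$ and the pairs \eqref{pairs}
prevent anything other than a $Z_z$ from becoming large.

\section{Technical lemmas}

For a complex $T$ over $A$, put $T_H=H\otimes_AT$. For an $H$-module $X$, viewed
as an $A$-module, put
$$h^0(X)=\dim\Hom(T,X),\qquad h^1(X)=\dim\Hom(T,X[1]).$$
These numbers can equally be computed over $H$, from $T_H$.

\begin{lemma}\label{count}
Let $T$ be rigid. Then $T_H$ is rigid. Let $\mu$ be the largest multiplicity of
an indecomposable summand of $T_H$. Then
\begin{equation}\label{big}
r\dim\Hom(T_H,N\otimes H^0(T_H)[1])\le2n^2\mu^2,
\end{equation}
and, for each pair $(X,Y)$ in \eqref{pairs},
\begin{equation}\label{small}
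r\,h^0(X)\,h^1(Y)\le h^0(X)^2+h^1(Y)^2.
\end{equation}
\end{lemma}

\begin{proof}
Grade $A$ with $H$ in degree $0$ and $N^r$ in degree $1$, and write the
differential of $T$ as $d=d_0+d_1$. Rigidity says that every map $T^{-1}\to T^0$
has the form $gd-dg'$. Taking the terms of degree $0$, we see that $T_H$ is
rigid. If the map has degree $1$, then $g_0d_0=d_0g_0'$, and the map agrees with
$g_0d_1-d_1g_0'$ modulo homotopies for $d_0$. Thus the commutator with $d_1$
gives a surjection
$$\End(T_H)\to\Hom(T_H,N^r\otimes T_H[1])=\Hom(T_H,N\otimes H^0(T_H)[1])^r.$$
(It sends null-homotopic endomorphisms to null-homotopic maps.)

The summand $Y\otimes_\Bbbk DX$ of $N$ contributes $r$ copies of
$\Hom(T_H,Y[1])\otimes_\Bbbk D\Hom(T_H,X)$ to the target. This component of the
commutator depends only on the action of the endomorphism on $\Hom(T_H,Y[1])$
and on $\Hom(T_H,X)$. That proves \eqref{small}.

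For \eqref{big}, it suffices to show that $\dim\Hom(U,U')\le2$ for
indecomposable summands $U,U'$ of $T_H$. The symmetrized Euler form $(-,-)$ of
$H$ is positive semidefinite, so it has absolute value at most $2$ on a pair of
exceptional modules. If $U,U'$ are both modules, or both shifted projectives,
then $\dim\Hom(U,U')\le(U,U')$. The only other way for $\Hom(U,U')$ to be
non-zero is that $U$ is a non-projective module and $U'=P[1]$. Then
$\Hom(U,P)=\Hom(P,U)=0$, so $\dim\Hom(U,U')=-(U,P)$.
\end{proof}

The remaining lemmas give three ways to construct adjacent torsion classes. For
a set $J$ of blocks, let $e_J$ be the corresponding idempotent, and write
$$A_J=e_JAe_J,\qquad H_J=e_JH,\qquad N_{J'J}=e_{J'}Ne_J,\qquad M_J=e_JM.$$
Since $N^r$ has square zero, $A_J$ is also the quotient of $A$ by the ideal
generated by $1-e_J$. So $A_J$-modules are also $A$-modules.

Let $J,J'$ be disjoint, and let $\T,\T'$ be torsion classes for $A_J,A_{J'}$.
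Define
$$\T\then\T'=\{M\in A_{J\cup J'}\md\mid M_J\in\T\text{ and }M/AM_J\in\T'\}.$$
Both functors in this definition are right exact, so this is a torsion class.
The operation $\then$ is associative. We say that $\T'$ \emph{admits} an
$H_J$-module $X$ if
$$N_{J'J}\otimes X\in\T'\quad\text{and}\quad\Hom_H(N_{JJ'},X)\in\T'^\perp.$$
An iterated $\then$-product contains each of its factors, and the same holds for
the torsion-free classes. So a product admits $X$ if each of its factors does.

\begin{lemma}\label{product}
\textup{(a)} If $\U'\subset\T'$ are adjacent, so are
$\T\then\U'\subset\T\then\T'$.

\textup{(b)} If $\U\subset\T$ are adjacent, and their label is an $H_J$-module
$X$ which $\T'$ admits, then $\U\then\T'\subset\T\then\T'$ are adjacent.

In both cases the label is unchanged.
\end{lemma}

\begin{proof}
In each case the label lies in the larger class but not in the smaller, so the
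heart is non-zero. Let $M$ be in the heart. Observe that $\T\then\T'$ contains
$A_{J\cup J'}e_J\otimes_{A_J}C$ for every $C\in\T$. By adjunction, a module in
$(\T\then\T')^\perp$ has its $J$-part in $\T^\perp$.

In (a), this gives $M_J\in\T\cap\T^\perp=0$, so $M\in\T'\cap\U'^\perp$.

In (b), it gives $M_J\in\add X$. Also, $M$ has no non-zero submodule in $\T'$.
The submodule $(AM_J)_{J'}$ is a quotient of $N_{J'J}^r\otimes M_J$, so it lies
in $\T'$ and is zero. Hence $M_{J'}\cong M/AM_J$ lies in $\T'$. The action of
$N^r$ gives a map $M_{J'}\to\Hom_H(N_{JJ'}^r,M_J)$, which is $A_{J'}$-linear
because $N^r$ has square zero. Its target is in $\T'^\perp$, so it vanishes.
Thus $M_{J'}$ is a submodule in $\T'$, and is zero. So $M\in\add X$.
\end{proof}

Call an $H$-module $U$ \emph{good} if $\Ext^1_H(U,U\oplus N\otimes U)=0$. For an
$A$-module $M$, let $\tr_UM$ be the $A$-submodule generated by the images of all
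$H$-linear maps $U\to M$. It is a quotient of a sum of copies of $A\otimes U$.
If $U$ is good, then $\Ext^1_H(U,\tr_UM)=0$, and therefore
\begin{equation}\label{trace}
\Hom_H(U,M/\tr_UM)=0.
\end{equation}
If $0\to M'\to M\to M''\to0$ is exact and $\Ext^1_H(U,M')=0$, then $\tr_UM$ maps
onto $\tr_UM''$. So the functor $M\mapsto M/\tr_UM$ is right exact on such
sequences. It follows that the two classes defined next are torsion classes.

Let $U$ be a good $H_J$-module, and let $\T$ be a torsion class for $H_J$ with
$U\in\T$ and $\Ext^1(U,\T)=0$. Define
$$\Lambda_U(\T)=\{M\in A_J\md\mid\Ext^1_H(U,M)=0,\text{ and }
M/\tr_UM\in\T\text{ as an $H$-module}\}.$$
For $U=0$ we write $\Lambda(\T)$. If $N_{JJ}\otimes U\in\T$, then
$\Lambda_U(\T)=\Lambda(\T)$.

\begin{lemma}\label{lift}
Let $\U\subset\T$ be adjacent torsion classes of this kind, with label $X$.
Suppose that $\Hom(N_{JJ}\otimes C,X)=0$ for all $C\in\T$ with $\Hom(U,C)=0$.
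Then $\Lambda_U(\U)\subset\Lambda_U(\T)$ are adjacent with label $X$.
\end{lemma}

\begin{proof}
The module $X$ lies in the larger class only. Let $M$ be in the heart. Since
$\tr_UM\in\Lambda_U(\U)$, it is zero. So, over $H$, we have $M\in\T$ and
$\Hom(U,M)=0$. Let $M'$ be the largest $H$-submodule of $M$ in $\U$, so that
$M/M'\in\add X$. By hypothesis, $N^rM\subseteq M'$. Thus $M'$ is an
$A_J$-submodule. It lies in $\Lambda_U(\U)$, so it is zero. Hence $N^rM=0$ and
$M\in\add X$.
\end{proof}

Finally, put $I=\{1,\dots,m\}$ and $B=A_I$. For any $A$-module $M$, the part
$M_0$ in the block $K_0$ is a submodule, and $M/M_0$ is a $B$-module. Let $U$ be
a good $H_I$-module. We say that a torsion class $\T$ for $B$ is \emph{anchored
at $U$} if $B\otimes U\in\T$ and $\Ext^1_H(U,\T)=0$. For such a $\T$, and a
torsion class $\Theta$ for $A_{\{0\}}$, define
$$\T[U,\Theta]=\{M\in A\md\mid M/M_0\in\T\text{ and }(M/\tr_UM)_0\in\Theta\}.$$

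\begin{lemma}\label{anchor}
If $\U\subset\T$ are adjacent and both are anchored at $U$, then
$\U[U,\Theta]\subset\T[U,\Theta]$ are adjacent.
\end{lemma}

\begin{proof}
The label of $\U\subset\T$ lies in the larger class only. Let $M$ be in the
heart. The submodule $\tr_UM$ lies in $\U[U,\Theta]$, so it is zero. Then
$M_0\in\Theta\subseteq\U[U,\Theta]$, so $M_0=0$. Since
$\U\subseteq\U[U,\Theta]$, we get $M\in\T\cap\U^\perp$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first work over $B$, then pass to $A$ to prove (a), and finally prove (b).

\medskip\noindent\emph{Step 1: standard classes.}
Let $i\in I$. Call a torsion class for $A_{\{i\}}$ \emph{standard} if it is
$\Lambda(\T)$ for a tail $\T$, or $\Lambda_{Z_k}(\cS_k^-)$ for some $k\geq1$.
The part of $N\otimes Z_k$ in the block $i$ is $L_{k+1}\oplus E\oplus W$, so
$Z_k$ is good and $\Lambda_{Z_k}(\cS_k)=\Lambda(\cS_k)$.

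If a tail $\T$ starts at a module $X$ of level $k$, then
$N_{ii}\otimes\T\subseteq\cR_{k+1}$, which has no non-zero maps to $X$. So Lemma
\ref{lift} applies to consecutive tails. By Lemmas \ref{square}(b) and
\ref{bimodule}, it also applies to $\cS_k^-\subset\cS_k$, with $U=Z_k$. Each
standard class is therefore joined to $A_{\{i\}}\md$ by a sequence of
adjacencies with preprojective labels.

Let $X$ be preprojective of level $k$ over $K_i$. For $j\in I$ other than $i$,
put $l=f_{ji}(k)$. Then $N_{ji}\otimes X\in\cR_l$. Also
$N_{ij}\otimes\cR_l\subseteq\cR_{k+1}$ by \eqref{slack}, so
$\Hom(N_{ij},X)\in\cR_l^\perp$. Thus the standard class $\Lambda(\cR_l)$ in the
block $j$ admits $X$.

It follows that, for $J\subseteq I$, every $\then$-product of standard classes,
one for each block in $J$ and taken in any order, satisfies
$$\T_1\then\dots\then\T_{|J|}\sim A_J\md.$$
Indeed, by induction on $|J|$ and Lemma \ref{product}(a), we may replace the
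factors after the first by any standard classes. We can therefore arrange that
they admit any given preprojective label, and then move the first factor one
step by Lemma \ref{product}(b).

\medskip\noindent\emph{Step 2: the classes $\cQ_U$.}
From now on, $U$ denotes either $Z_z$ for a vertex $z$ of positive level, or
$Z_z\oplus Z_{z'}$ for an edge joining two such vertices. It is good, by
\eqref{edge} and Lemma \ref{square}(a). Let $J$ be the set of its one or two
blocks. Let $\cS_U$ be the torsion class for $H_J$ which is $\cS_k$ in a block
where $U$ is $Z_k$, and define $\cS_U^-$ in the same way. Let $\cQ_U$ be the
$\then$-product whose first factor is $\Lambda_U(\cS_U^-)$, followed by
$\Lambda_{Z_1}(\cS_1^-)$ for each block of $I\setminus J$, in increasing order.

Suppose $U=Z_z\oplus Z_{z'}$. We claim that $\cQ_{Z_z}$ is joined to $\cQ_U$ by
adjacencies among classes anchored at $Z_z$.

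By \eqref{edge} and Lemma \ref{bimodule}(c), we have
$N_{JJ}\otimes\cS_U\subseteq\cS_U$. Hence
$$\Lambda(\cS_{Z_z})\then\Lambda(\cS_{Z_{z'}})=\Lambda(\cS_U)=\Lambda_U(\cS_U).$$
Write the two ends of the edge, in the appropriate order, as $(i,k)$ and $(j,l)$
with $l=ak+c$. We pass from $\cS_U$ to $\cS_U^-$ by omitting first $L_{l+1}$ in
the block $j$, and then $L_{k+1}$ in the block $i$. Lemma \ref{lift} applies to
both steps. To check its hypothesis, by Lemma \ref{square}(b) we need only take
$C$ to be a summand of $W_*$ or one of these two modules which has not yet been
omitted. Now $N_{JJ}\otimes W_*$ is homogeneous, $f_{ii}$ and $f_{jj}$ raise
levels, and $f_{ji}(k+1)>l+1$, so the hypothesis holds.

Starting from $\cQ_{Z_z}$, we now move the first factor up to
$\Lambda(\cS_{Z_z})$, make $\Lambda(\cS_{Z_{z'}})$ the second factor, and move
the product of these two factors down to $\Lambda_U(\cS_U^-)$. Before each of
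the three adjacencies in the leading factors, and once more at the end, we
adjust the remaining factors as in Step 1. All the classes which occur are
anchored at $Z_z$, which proves the claim.

\medskip\noindent\emph{Step 3: the classes $\cP_U$.}
Put $\cP_U=\cQ_U\cap{}^\perp W_*$. We claim that $\cP_U$ is joined to $\cQ_U$ by
adjacencies among classes anchored at $U$.

Let $X$ be an indecomposable summand of $W_*$, and let $M\to X$ be a non-zero
map with $M\in\cQ_U$. We show that it is surjective and that its kernel $M'$ is
in $\cQ_U$. Write $\cQ_U=\T_1\then\T_2\then\cdots$ as above. Let $M^{(j)}$ be
the part in the blocks of $\T_j$ of the quotient of $M$ by the submodule
generated in the earlier blocks. Membership in $\cQ_U$ means that
$M^{(j)}\in\T_j$ for all $j$.

Say that $X$ belongs to a block of $\T_i=\Lambda_V(\cS_V^-)$. For $j<i$, we have
$M'^{(j)}=M^{(j)}$. Next, $M'^{(i)}$ is the kernel of the induced map
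$M^{(i)}\to X$. This map factors through $M^{(i)}/\tr_VM^{(i)}$, which over $H$
lies in $\add W_*$, by \eqref{trace} and Lemma \ref{square}(b). So the map is
surjective, and $M'^{(i)}/\tr_VM^{(i)}$ also lies in $\add W_*$ over $H$. Thus
$M'^{(i)}\in\T_i$. For $j>i$, the map $M'^{(j)}\to M^{(j)}$ is surjective, and
its kernel is a quotient of the homogeneous module $N_{II}^r\otimes X$. Such a
kernel lies in $\T_j$. Hence $M'\in\cQ_U$.

By induction on dimension, every module in the heart of $\cP_U\subset\cQ_U$ is
filtered by summands of $W_*$. These have no extensions over $B$, since
$\Ext^1_H(W_*,W_*)=0$ and $\Hom(N_{II}\otimes W_*,W_*)=0$. So the heart is
$\add W_*$. Intersecting $\cQ_U$ with ${}^\perp X$ for one $X$ at a time gives
the required adjacencies. The classes are anchored at $U$ because
$\Hom(U,W_*)=0$.

\medskip\noindent\emph{Step 4: the complexes $T_z$.}
By Steps 1 and 3, $\cP_{Z_z}\sim B\md$, so $\cP_{Z_z}$ comes from a silting
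complex $C_z$ over $B$. Write $0$ for the zero torsion class for $A_{\{0\}}$.
Then
$$\cP_{Z_z}\then0=\Fac\bigl(Ae_I\otimes_BH^0(C_z)\bigr).$$
We define $T_z$ to be the corresponding silting complex.

Steps 1 and 3 give an explicit sequence of labels leading from $B\md$ to
$\cP_{Z_z}$, and therefore an explicit sequence of mutations leading from $B$ to
$C_z$. The complex $T_z$ is the only silting complex which has
$Ae_I\otimes_BC_z$ as a summand and has no non-zero map to a simple
$K_0$-module. Over $\mathbb Q$, it can therefore be found by exhaustive search.

\medskip\noindent\emph{Step 5: proof of} (a).
For $i\in I$, let $\Theta_i$ be the torsion class for $K_0$ generated by the
$Y_j$ with $j\ne i$. Its modules have no non-zero maps to $E_0$, so
$N\otimes\Theta_i=0$, and it is also a torsion class for $A_{\{0\}}$. It is
supported on a proper subquiver, whose components have type $A$. So
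$\Theta_i\sim0$.

Let $U$ and $J$ be as in Step 2, and let $z=(i,k)$ be one of the vertices of
$U$. We claim that
\begin{equation}\label{switch}
\cP_U[Z_z,\Theta_i]=\cP_U[U,\Theta_i]=\cP_U\then\Theta_i.
\end{equation}
For the first equality, suppose that $U$ has a second vertex $z'=(j,l)$. The
kernel of the surjection $(M/\tr_{Z_z}M)_0\to(M/\tr_UM)_0$ is a quotient of a
sum of copies of $(N\otimes Z_{z'})_0=Y_j$, so it lies in $\Theta_i$.

For the second, suppose that $M/M_0\in\cP_U$, and put $\bar M=M/\tr_UM$. The
surjection $\bar M_0\to M/AM_I$ has kernel $(A\bar M_I)_0$, and it suffices to
show that this is in $\Theta_i$. It is a quotient of $(N^r\otimes C)_0$, where
$C$ is the largest quotient of $\bar M/\bar M_0$ which is an $H$-module. We have
$\Hom(C,W_*)=0$ because $C\in\cP_U$. For $j\in J$ we have $\Hom(C,E_j)=0$,
because $\bar M_J$ lies in $\add W_*$ over $H$. Therefore $(N\otimes C)_0$ is a
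sum of modules $Y_j$ with $j\notin J$. This proves \eqref{switch}.

Now let $U=Z_z\oplus Z_{z'}$. Lemma \ref{product}(a), equation \eqref{switch},
and Lemma \ref{anchor} applied to the adjacencies of Steps 2 and 3 give
$$\cP_{Z_z}\then0\ \sim\ \cP_{Z_z}[Z_z,\Theta_i]\ \sim\ \cQ_{Z_z}[Z_z,\Theta_i]
\ \sim\ \cP_U[Z_z,\Theta_i]\ \sim\ \cP_U\then0.$$
The last class is symmetric in $z$ and $z'$, and (a) follows. The first two
relations hold for every $z$ of positive level, and we write $T_z'$ for the
silting complex of $\cQ_{Z_z}[Z_z,\Theta_i]$.

\medskip\noindent\emph{Step 6: proof of} (b).
Let $T$ be a silting complex. Lattice points of its closed cone correspond to
complexes in $\add T$. The numbers $h^0(X)$ and $h^1(X)$, and the multiplicities
of the indecomposable summands after applying $H\otimes_A-$, extend to linear
functions on this cone. These functions agree on the common facet of two cones
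related by mutation. Inequalities \eqref{big} and \eqref{small} are homogeneous
of degree two, so they hold at all real points of the cone. By \eqref{small},
for each pair in \eqref{pairs}, the smaller of $h^0(X)$ and $h^1(Y)$ is at most
$2/r$ times the larger. In particular, they can be equal only if both are zero.

We claim that, on the open chamber of every $T$ mutation equivalent to $T_z$,
and for every $j\in I$,
\begin{equation}\label{signs}
\begin{aligned}
h^1(E_j\oplus W_j)&<h^0(E_j), &\qquad h^0(E_0)&<h^1(E_0),\\
h^1(Y_j)&<h^0(E_j), & h^0(W_*)&<h^1(Y_*).
\end{aligned}
\end{equation}

Consider a point in the interior of a chamber or of a facet. By linear
independence of $g$-vectors, at least $n-1$ different summands over $H$ have
positive multiplicity there. So at least three belong to $K_j$, and at least $m$
belong to $K_0$. If both sides of the first inequality were zero, the summands
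over $K_j$ would be among $W_u$ and $W_v$. If both sides of the second were
zero, the summands over $K_0$ would all be regular, and there would be at most
$m-1$ of them. So the two sides of these inequalities are never equal at such a
point. By continuity, if the first two inequalities hold on one chamber, they
hold throughout its mutation class. They imply that $h^0(E_j)>0$ and
$h^1(Y_*)\geq h^1(E_0)>0$, so the same argument then applies to the last two.

It remains to check each inequality on one chamber of the class. Let $z=(i,k)$.
The torsion class of $T_z'$ contains every $E_j$ and $W_j$, and it contains
$Y_j$ for $j\neq i$. This gives the first inequality, and the third for
$j\ne i$. The complex induced to $A$ from the projective resolution of $Z_z$ is
rigid, since $Z_z$ is good. By the criterion of Section 1, it is a summand of
both $T_z'$ and $T_z$. On it, $h^1(Y_i)=0$ and $h^0(E_i)=1$, which gives the
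third inequality for $j=i$ by continuity. Finally, $E_0$ and $W_*$ are
torsion-free for $T_z$, which gives the second and the fourth. This proves
\eqref{signs}.

Now take any non-zero point of the closed cone of such a $T$, and let $\mu$ be
the largest multiplicity there. The inequalities \eqref{signs} hold weakly.
Since $h^0(E_j)\le4\mu$, both $h^1(E_j\oplus W_j)$ and $h^1(Y_j)$ are at most
$8\mu/r$. Hence $h^1(Y_*)\le8m\mu/r$, and this also bounds $h^0(W_*)$ and
$h^0(E_0)$. Every indecomposable rigid complex over $H$, other than the modules
$Z_w$ for $w\in\Gamma$, contributes at least its multiplicity to one of
$$h^1(E_j\oplus W_j),\qquad h^0(W_*),\qquad h^1(Y_*),\qquad h^0(E_0).$$
As $8m/r<1/2$, every summand of multiplicity greater than $\mu/2$ is some $Z_w$.

Suppose that $Z_w$ and $Z_{w'}$ both have multiplicity greater than $\mu/2$.
Since $r(\mu/2)^2=2n^2\mu^2$, inequality \eqref{big} forces
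$$\Ext^1(Z_w,N\otimes Z_{w'})=0=\Ext^1(Z_{w'},N\otimes Z_w).$$
By Lemmas \ref{square}(a) and \ref{bimodule}(a) and by \eqref{edge}, the
vertices $w$ and $w'$ are equal or joined by an edge.

Each non-zero point of the cone thus singles out one component of $\Gamma$. A
summand of multiplicity $\mu$ still has more than half the largest multiplicity
at nearby points, so this component is locally constant. It is therefore
constant on the cone, and it is unchanged by mutation. For $T_z$, evaluating on
the summand induced from $Z_z$ shows that it is the component of $z$. This
proves (b).
\end{proof}

\section{Connection to other work}

The mutation graph is connected for $\tau$-tilting finite algebras \cite{AIR},
for hereditary algebras \cite{BMRRT}, and for gentle algebras \cite{FGLZ}. For
finite-type preprojective algebras it is the Hasse diagram of weak order
\cite{Miz}. Dana, Speyer, and Thomas \cite{DST} extended the description by
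shards to preprojective algebras of infinite type. Disconnected mutation graphs
were known, for instance from the once-punctured torus \cite{Pl}, and Terland
\cite{Te} gave examples with more than two components. By Theorem \ref{main},
the diagram with two nodes and no arrows gives an algebra with eleven simple
modules and infinitely many components. For the algebra of Theorem
\ref{undecidable}, the number of mutations needed to join $T_\alpha$ to $T$,
when this is possible, is not bounded by any computable function of $\alpha$.

Several ingredients are adapted from elsewhere. The classes $\T\then\T'$,
$\Lambda_U(\T)$, and $\T[U,\Theta]$ are explicit forms of Jasso's reduction
\cite{Ja}, and our labels are the brick labels of \cite{DIRRT}. Lemma
\ref{count} is a version of the dimension count for an open orbit of
presentations, as in \cite{DF}. The functors of Lemma \ref{bimodule} come from
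viewing $K$ as a canonical algebra of a weighted projective line \cite{GL}. The
encoding of counters by affine maps on residue classes goes back to Minsky
\cite{Mi} and Conway \cite{Co}.

Our problem is different from deciding whether two quivers are mutation
equivalent, whose complexity is studied in \cite{So}. The construction here does
not produce Jacobian algebras, and the complexes $T_z$ are not mutation
equivalent to $A$ or to $A[1]$, since these violate \eqref{signs}. I do not know
whether the component of $A$ itself can be non-computable.

\end{document}
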